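\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\nor}[1]{\|#1\|}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\hh}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\ff}{\mathcal F}
\newcommand{\bx}{\mathcal B(X)}
\newcommand{\inv}{^{-1}}
\newcommand{\half}{^{1/2}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Imprimitivity by averaging over the base point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Imprimitivity theorem for transitive systems of covariance is derived from
the theorems of Radon--Nikodym and Fubini. The intertwining operator comes from
an explicit formula, valid for every vector. A single lemma then gives the
inducing representation, its uniqueness and the minimality of the dilation.
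\end{abstract}

\maketitle

\section{Introduction}

This paper contains a short proof of the Imprimitivity theorem for
\emph{systems of covariance} on a homogeneous space $G/H$, in the form stated
by Cassinelli and De Vito, \cite[Sec.~4]{cd}. The theorem says that a covariant
positive operator valued (POV) measure, normalised or not, is a compression of
the canonical projection valued measure of a representation induced from $H$,
and that minimality determines the inducing representation. The projection
valued case is due to Mackey, \cite{mackey}; later proofs include those of
Blattner, \cite{bla}, Rieffel, \cite{rieffel}, and {\O}rsted, \cite{or}.
Normalised POV measures were treated, among others, by Davies, \cite{davies},
Scutaru, \cite{scutaru}, and Castrigiano and Henrichs, \cite{ch}. Neumann,
\cite{neu}, and Cattaneo, \cite{cattaneo}, reduced them to Mackey's theorem by
a Naimark dilation. See \cite{costache} for a survey.

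The difficulty is that the inducing representation acts in the fibre over one
point of $G/H$, and a point is usually a null set. Mackey's method, see
\cite{var}, uses multiplicity theory and the uniqueness of the quasi-invariant
measure class to reach a cocycle defined almost everywhere, which must then be
corrected on null sets. The method of {\O}rsted, the shortest known to us and
the one followed in \cite{cd}, regularises the vectors instead. By means of an
auxiliary measure on $G\times G$, one shows that the measures attached to
G{\aa}rding vectors have continuous densities. The values of these densities at
the identity define a form, and the fibre is obtained by quotient and
completion. It remains to prove that the fibre is separable, that $H$ acts
continuously on it, and that the G{\aa}rding vectors of an induced
representation are continuous functions.

Our proof needs none of these steps, because it never selects a point. We write
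the POV measure as $\nor{(Vu)(x)}^2d\nu(x)$, with no regard to the group, and
attach to each vector $u$ the function
\[
F_u(g)(s)=\bigl(V\pi(sg\inv)u\bigr)(sH),\qquad g,s\in G.
\]
For a fixed $s$ this would be the forbidden evaluation at a point. As a
function of $s$, it is a legitimate element $F_u(g)$ of an ordinary $L^2$
space, and one change of variables computes its norm. We then observe that a
translation covariant family $(F_u)$ is determined, up to a constant unitary
operator, by the functions $\nor{F_u(\cdot)}$. Comparing $F_u(g)$ with
$F_u(gh)$ produces the inducing representation. The same observation proves its
uniqueness, and the same argument proves minimality.

Several ingredients are borrowed. Lifting measures from $G/H$ to $G$ is also
the first step in \cite{cd}, whose realisation of the induced representation we
keep. Lemmas~\ref{induced} and~\ref{diag} are known and are proved here for
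completeness; the second is a diagonal form of Naimark's dilation, compare with
\cite{hpy}. The substitution $(g,s)\mapsto(gs\inv,s)$, combined with Fubini's
theorem, goes back to Mackey's treatment of cocycles, where one good value of
$s$ is selected. It is also akin to Fell's absorption principle, on which Bekka,
\cite{bekka}, modelled a quick proof of the Stone--von Neumann theorem.
Obtaining a representation from the uniqueness of the minimal factorisation of
a positive definite kernel is a standard device, \cite{ps}. What we have not
found in the literature is the construction of $F_u$ in Theorem~\ref{fact} and
its combination with Lemma~\ref{rigid}.

Sec.~2 fixes the notation and contains the two preliminary lemmas. Sec.~3
constructs the functions $F_u$ and shows that they are unique. The Generalised
Mackey theorem is deduced in Sec.~4.

Groups are second countable and Hilbert spaces are separable. These are the
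hypotheses under which the theorem is stated and proved in \cite{cd}. Our
argument uses them, and we make no claim about the non-separable case.

\section{Notations}

Let $G$ be a second countable locally compact group, $H$ a closed subgroup and
$p:G\to X=G/H$ the quotient map. The Borel sets of $X$ form the
$\sigma$-algebra $\bx$. Integration against the left Haar measures $\mu_G$ and
$\mu_H$ is written $dg$ and $dh$. The modular function $\Delta_G$ satisfies
\[
\int_G f(gs)\,dg=\Delta_G(s)\inv\int_G f(g)\,dg,\qquad
\int_G f(g\inv)\Delta_G(g\inv)\,dg=\int_G f(g)\,dg,
\]
and likewise for $\Delta_H$. We put $\delta(h)=\Delta_H(h)/\Delta_G(h)$.

Scalar products are linear on the left, and representations are unitary and
strongly continuous. Functions are taken to be Borel and are identified when
they agree almost everywhere (a.e.). On $G$, this refers to $\mu_G$ unless
another measure is named. The exceptional set may depend on all the parameters
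fixed beforehand.

For a function $f\geq0$ on $G$, define $\tilde f$ on $X$ by
\[
\tilde f(p(g))=\int_H f(gh)\,dh .
\]
It is continuous if $f\in C_c(G)$, hence Borel in general by the monotone class
theorem. If $K\subset G$ is compact, $\tilde\chi_K$ is bounded by
$\mu_H(K\inv K\cap H)$. We fix a continuous $\theta\geq0$ on $G$ such that
$\tilde\theta=1$ and $KH\cap\supp\theta$ is compact for every compact $K$. For
instance, take $\theta=\sum_n f_n\cdot(\varphi_n/\tilde f_n)\circ p$, where
$(\varphi_n)$ is a locally finite partition of unity in $C_c(X)$ and
$0\leq f_n\in C_c(G)$ has $\tilde f_n>0$ on $\supp\varphi_n$.

The \emph{lift} of a finite measure $\nu$ on $X$ is the measure $\nu^\sharp$ on
$G$ given by
\[
\int_G f\,d\nu^\sharp=\int_X\tilde f\,d\nu\qquad(f\geq0).
\]
It is finite on compact sets. Directly from the definition, lifting commutes
with left translations, $(\varphi\nu)^\sharp=(\varphi\circ p)\nu^\sharp$ for
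every integrable $\varphi\geq0$, and
\begin{align}
\int_{p\inv(Y)}\theta\,d\nu^\sharp&=\nu(Y), & Y&\in\bx,\label{down}\\
\int_G f(gh\inv)\,d\nu^\sharp(g)&=\Delta_H(h)\int_G f\,d\nu^\sharp,
 & h&\in H.\label{right}
\end{align}

A \emph{POV measure} in a Hilbert space $\hh$ is a map $E$ from $\bx$ to the
bounded positive operators on $\hh$ which is countably additive in the strong
topology. For $u\in\hh$, we write $E_u$ for the finite measure
$Y\mapsto\scal{E(Y)u}{u}$. Given a representation $\pi$ of $G$ in $\hh$, we
call $E$ \emph{covariant} if $\pi(g)E(Y)\pi(g)\inv=E(gY)$ for all $g$ and $Y$.
In that case $E_{\pi(g)u}$ is the image of $E_u$ under left translation by $g$,
and the same holds for the lifts.

Let $\sigma$ be a representation of $H$ in $\kk$. The Hilbert space
$\ff^\sigma$ consists of the functions $F:G\to\kk$ such that, for each
$h\in H$,
\begin{equation}\label{cov}
F(gh)=\delta(h)\half\sigma(h)\inv F(g)\qquad\text{for a.e. }g,
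\end{equation}
and such that $\nor{F}^2=\int_G\nor{F(g)}^2\theta(g)\,dg$ is finite. The
induced representation and its canonical projection valued measure are
\[
(L^\sigma(r)F)(g)=F(r\inv g),\qquad (E^\sigma(Y)F)(g)=\chi_Y(p(g))F(g).
\]
We need two elementary properties of this construction, compare with
\cite[Ch.~6]{f} and \cite[Sec.~2]{cd}.

\begin{lemma}\label{induced}
Let $\sigma$ be a representation of $H$ in $\kk$.
\begin{enumerate}
\item[(a)] For $F\in\ff^\sigma$, the lift of $E^\sigma_F$ is
$\nor{F(g)}^2dg$. In particular, $\ff^\sigma$ is continuously included in
$L^2_{\rm loc}(G;\kk)$.
\item[(b)] For every non-zero $k\in\kk$ there is $F\in\ff^\sigma$ such that
$\scal{F(\cdot)}{k}$ does not vanish a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f\geq0$. Insert $\tilde\theta=1$, substitute $g\mapsto gh\inv$ and use
Eq.~\eqref{cov}:
\begin{align*}
\int_G f(g)\nor{F(g)}^2dg
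&=\int_H\int_G f(g)\theta(gh)\nor{F(g)}^2\,dg\,dh\\
&=\int_H\int_G\Delta_H(h)\inv f(gh\inv)\theta(g)\nor{F(g)}^2\,dg\,dh\\
&=\int_G\tilde f(p(g))\theta(g)\nor{F(g)}^2dg=\int_X\tilde f\,dE^\sigma_F .
\end{align*}
For the inclusion, take $f=\chi_K$ with $K$ compact.

(b) Choose $0\leq f\in C_c(G)$, positive at the identity $e$, with support so
small that $\operatorname{Re}\scal{\sigma(h)k}{k}>0$ on $H\cap\supp f$. The
function
\[
F(g)=\int_H\delta(h)^{-1/2}f(gh)\sigma(h)k\,dh
\]
is continuous, satisfies Eq.~\eqref{cov} and vanishes outside $(\supp f)H$.
Hence $F\in\ff^\sigma$, and $\scal{F(g)}{k}\neq0$ near $e$.
\end{proof}

The next lemma does not involve the group.

\begin{lemma}\label{diag}
For every POV measure $E$ in $\hh$ there are a finite measure $\nu$ on $X$ and
a bounded operator $V:\hh\to L^2(X,\nu;\ell^2)$ such that
\[
dE_u(x)=\nor{(Vu)(x)}^2d\nu(x)\qquad\text{for all }u\in\hh.
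\]
\end{lemma}

\begin{proof}
Take an orthogonal basis $(e_n)$ of $\hh$ with $\sum_n\nor{e_n}^2<\infty$, and
put $\nu=\sum_nE_{e_n}$. By the Schwarz inequality and the Radon--Nikodym
theorem, $\scal{E(\cdot)e_i}{e_j}$ has a density $q_{ij}$ with respect to
$\nu$. For a finite sum $u=\sum_i c_ie_i$, the positive measure $E_u$ has
density $\sum_{i,j}c_i\bar c_jq_{ij}$. Letting the $c_i$ range over
$\mathbb Q+i\mathbb Q$, we see that the matrix $(q_{ij}(x))$ is positive
semidefinite for $\nu$-a.e.\ $x$. Its trace is $1$ for $\nu$-a.e.\ $x$. Hence,
after setting $q_{ij}=0$ on a null set, there are operators $0\leq Q(x)\leq I$
on $\ell^2$ with $\scal{Q(x)c}{c}=\sum_{i,j}c_i\bar c_jq_{ij}(x)$.

Define $(Vu)(x)=Q(x)\half c$. This is Borel in $x$, since the square root is a
uniform limit of polynomials on $[0,1]$. The required identity holds for finite
sums $u$. It gives $\nor{Vu}^2=\scal{E(X)u}{u}$, so both $V$ and the identity
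extend to $\hh$ by continuity.
\end{proof}

\section{Factorisation theorem}

Throughout this section $\pi$ is a representation of $G$ in $\hh$.

\begin{definition}
A \emph{field} with values in a Hilbert space $\kk$ is a linear map
$u\mapsto F_u$ from $\hh$ to $L^2_{\rm loc}(G;\kk)$ such that, for each
$r\in G$ and $u\in\hh$,
\[
F_{\pi(r)u}(g)=F_u(r\inv g)\qquad\text{for a.e. }g.
\]
The field is \emph{minimal} if the vectors
\[
F_u[f]=\int_G f(g)F_u(g)\,dg,\qquad u\in\hh,\ f\in C_c(G),
\]
are total in $\kk$.
\end{definition}

A vector $k$ is orthogonal to all the $F_u[f]$ if and only if
$\scal{F_u(\cdot)}{k}=0$ a.e.\ for each $u$. Apply this to a countable basis of
the space of such vectors. It follows that each $F_u$ takes almost all its
values in the closed span of the $F_v[f]$. So any field becomes minimal when
$\kk$ is replaced by that span.

\begin{lemma}\label{rigid}
Let $F$ and $F'$ be minimal fields with values in $\kk$ and $\kk'$.
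\begin{enumerate}
\item[(a)] If $\nor{F_u(\cdot)}=\nor{F'_u(\cdot)}$ a.e.\ for each $u$, there is
a unique unitary operator $t:\kk\to\kk'$ such that $tF_u(\cdot)=F'_u(\cdot)$
a.e.\ for each $u$.
\item[(b)] If $\Phi:G\to\kk$ satisfies $\scal{\Phi(\cdot)}{F_u(\cdot)}=0$ a.e.\
for each $u$, then $\Phi=0$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By polarisation, $\scal{F_u(g)}{F_v(g)}=\scal{F'_u(g)}{F'_v(g)}$ a.e.\ for
each $u$ and $v$. Replacing $v$ by $\pi(r\inv)v$, we get, for each $r\in G$,
\[
\scal{F_u(g)}{F_v(rg)}=\scal{F'_u(g)}{F'_v(rg)}\qquad\text{for a.e. }g.
\]
Both sides are Borel in $(g,r)$. By Fubini's theorem and the substitution
$g'=rg$,
\[
\scal{F_u(g)}{F_v(g')}=\scal{F'_u(g)}{F'_v(g')}\qquad\text{for a.e. }(g,g').
\]
Integration gives $\scal{F_u[f]}{F_v[f']}=\scal{F'_u[f]}{F'_v[f']}$ for all
$f,f'\in C_c(G)$. By minimality, there is exactly one unitary $t$ with
$tF_u[f]=F'_u[f]$ for all $u$ and $f$. This condition is equivalent to the one
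in the statement.

(b) The same argument gives $\scal{\Phi(g)}{F_u(g')}=0$ for a.e.\ $(g,g')$.
Hence $\scal{\Phi(\cdot)}{F_u[f]}=0$ a.e.\ for each $u$ and $f$. Since $\kk$ is
separable, countably many of the vectors $F_u[f]$ are already total, so
$\Phi=0$ a.e.
\end{proof}

\begin{theorem}[Factorisation theorem]\label{fact}
Let $E$ be a POV measure covariant with respect to $\pi$. There is a minimal
field $F$ such that
\begin{equation}\label{density}
\nor{F_u(g)}^2\,dg=dE_u^\sharp(g)\qquad\text{for all }u\in\hh.
\end{equation}
\end{theorem}

\begin{proof}
Take $\nu$ and $V$ from Lemma~\ref{diag}, and a function $\omega>0$ on $G$ with
$\int_G\omega(g)\,dg=1$. The field will take its values in the separable space
\[
\kk_0=L^2(G,\omega\nu^\sharp;\ell^2).
\]

For $u\in\hh$, the map $y\mapsto V\pi(y\inv)u$ is continuous from $G$ to
$L^2(X,\nu;\ell^2)$. By the usual identification of an iterated $L^2$ space
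with the $L^2$ space of the product, applied over compact subsets of $G$, there
is a Borel function $\Psi_u:G\times X\to\ell^2$ with
\[
\Psi_u(y,\cdot)=V\pi(y\inv)u\qquad\text{for a.e. }y.
\]
It is unique up to $\mu_G\otimes\nu$-null sets. Up to such sets, therefore,
$\Psi_u$ is linear in $u$ and $\Psi_{\pi(r)u}(y,x)=\Psi_u(r\inv y,x)$. Define
\begin{equation}\label{formula}
F_u(g)(s)=\Psi_u(gs\inv,p(s)),\qquad g,s\in G.
\end{equation}
Under the map $(g,s)\mapsto(gs\inv,p(s))$, a $\mu_G\otimes\nu$-null set has a
$\mu_G\otimes\nu^\sharp$-null preimage, as one sees by fixing $s$. So, up to
null sets, $F_u$ is well defined and linear in $u$, and
$F_{\pi(r)u}(g)=F_u(r\inv g)$.

We now compute the norm. For a.e.\ $y$, Lemma~\ref{diag} shows that
$\nor{\Psi_u(y,p(s))}^2d\nu^\sharp(s)$ is the lift of $E_{\pi(y\inv)u}$. By
covariance, this is the image of $E_u^\sharp$ under $s\mapsto y\inv s$. Given
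$f\geq0$, Tonelli's theorem and the substitution $g=ys$ yield
\begin{align*}
\int_G f(g)\nor{F_u(g)}_{\kk_0}^2\,dg
&=\int_G\int_G f(g)\,\omega(s)\nor{\Psi_u(gs\inv,p(s))}^2\,dg\,d\nu^\sharp(s)\\
&=\int_G\int_G f(ys)\,(\omega\Delta_G)(s)\nor{\Psi_u(y,p(s))}^2\,
   d\nu^\sharp(s)\,dy\\
&=\int_G\int_G f(s)\,(\omega\Delta_G)(y\inv s)\,dE_u^\sharp(s)\,dy\\
&=\int_G f\,dE_u^\sharp .
\end{align*}
The last equality holds because, for every $s$, left invariance gives
\[
\int_G(\omega\Delta_G)(y\inv s)\,dy=\int_G\omega(y\inv)\Delta_G(y\inv)\,dy=1.
\]

This is Eq.~\eqref{density}. Since $E_u^\sharp$ is finite on compact sets,
$F_u(g)\in\kk_0$ for a.e.\ $g$ and $F_u\in L^2_{\rm loc}(G;\kk_0)$;
measurability follows from Fubini's theorem and the separability of $\kk_0$.
Thus $F$ is a field. It is minimal as a field with values in the closed span
$\kk\subset\kk_0$ of the vectors $F_u[f]$.
\end{proof}

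By Lemma~\ref{rigid}, Eq.~\eqref{density} determines the minimal field up to a
unitary operator. In particular, the choices of $\nu$, $V$ and $\omega$ are
immaterial.

\section{Generalised Imprimitivity theorem}

The terminology is that of \cite{cd}.

\begin{definition}
A \emph{localisation observable} for a representation $\pi$ of $G$ is a POV
measure $E$ on $X$, covariant with respect to $\pi$, such that $E(X)$ is
injective. It is \emph{projective} if every $E(Y)$ is a projection.
Localisation observables $E$ for $\pi$ and $E'$ for $\pi'$ are
\emph{equivalent} if some unitary operator $T$ satisfies $T\pi'(g)=\pi(g)T$ and
$TE'(Y)=E(Y)T$ for all $g$ and $Y$.
\end{definition}

Note that $E(X)$ commutes with $\pi$, and that $E(X)\half$ has dense range.

\begin{theorem}[Generalised Mackey theorem]\label{main}
To every localisation observable $E$ for a representation $\pi$ of $G$ in $\hh$
there correspond a representation $\sigma=\sigma_E$ of $H$ and an isometry
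$W:\hh\to\ff^\sigma$ with
\begin{align}
W\pi(g)&=L^\sigma(g)W,\qquad g\in G,\label{one}\\
E(Y)&=E(X)\half W^*E^\sigma(Y)WE(X)\half,\qquad Y\in\bx,\label{two}\\
\ff^\sigma&=\overline{\operatorname{span}}\,
 \{E^\sigma(Y)Wv : Y\in\bx,\ v\in\hh\}.\label{three}
\end{align}
These conditions determine $\sigma_E$ up to equivalence. The operator
$WE(X)\half$ is unitary exactly when $E$ is projective. Equivalent localisation
observables have equivalent representations $\sigma_E$.
\end{theorem}

\begin{proof}
Let $F$ be the minimal field of Theorem~\ref{fact}, with values in $\kk$. The
argument takes four steps.

\medskip\noindent\emph{Step }1). The representation $\sigma$.

For $h\in H$, put $F^h_u(g)=\delta(h)^{-1/2}F_u(gh)$. This is a field, because
left and right translations commute. It is minimal, because
\begin{equation}\label{shift}
F^h_u[f]=\delta(h)^{-1/2}\Delta_G(h)\inv F_u[f(\cdot\,h\inv)].
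\end{equation}
By Eqs.~\eqref{density} and~\eqref{right}, for every $f\geq0$,
\[
\int_G f(g)\nor{F^h_u(g)}^2dg
=\Delta_H(h)\inv\int_G f(gh\inv)\,dE_u^\sharp(g)
=\int_G f(g)\nor{F_u(g)}^2dg .
\]
So Lemma~\ref{rigid}(a) provides a unique unitary operator $\sigma(h)$ on $\kk$
such that $\sigma(h)\inv F_u=F^h_u$ for all $u$. In other words, every $F_u$
satisfies Eq.~\eqref{cov}.

Applying Eq.~\eqref{cov} twice and using uniqueness, we get
$\sigma(hh')=\sigma(h)\sigma(h')$. The vector $\sigma(h)\inv F_u[f]$ is given
by Eq.~\eqref{shift}, so it is continuous in $h$ by dominated convergence.
Since the $F_u[f]$ are total, $\sigma$ is a representation.

\medskip\noindent\emph{Step }2). The isometry $W$.

By Eqs.~\eqref{density} and~\eqref{down},
\[
\int_{p\inv(Y)}\nor{F_u(g)}^2\theta(g)\,dg=\scal{E(Y)u}{u}.
\]
Hence $Su=F_u$ defines a bounded operator $S:\hh\to\ff^\sigma$ with
$S^*E^\sigma(Y)S=E(Y)$. It intertwines $\pi$ and $L^\sigma$, because $F$ is a
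field. Taking $Y=X$ gives $\nor{Su}=\nor{E(X)\half u}$, so $S=WE(X)\half$ for a
unique isometry $W$. This proves Eq.~\eqref{two}. It also proves
Eq.~\eqref{one}, since $E(X)\half$ commutes with $\pi$ and has dense range.

Let $\Phi\in\ff^\sigma$ be orthogonal to the right-hand side of
Eq.~\eqref{three}, and let $u\in\hh$. Then $\scal{\Phi}{E^\sigma(Y)F_u}=0$ for
all $Y$, so the measures $E^\sigma_{\Phi+cF_u}$ and $E^\sigma_{\Phi-cF_u}$
coincide for $c=1,i$. By Lemma~\ref{induced}(a), their lifts have densities
$\nor{\Phi(g)\pm cF_u(g)}^2$, whence $\scal{\Phi(g)}{F_u(g)}=0$ a.e. Now
Lemma~\ref{rigid}(b) gives $\Phi=0$, and Eq.~\eqref{three} follows.

\medskip\noindent\emph{Step }3). Uniqueness.

Suppose that a representation $\tau$ of $H$ in $\kk'$ and an isometry $W'$ also
satisfy Eqs.~\eqref{one}--\eqref{three}. Put $F'_u=W'E(X)\half u$. By
Eqs.~\eqref{one}, \eqref{two} and Lemma~\ref{induced}(a), $F'$ is a field
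satisfying Eq.~\eqref{density}.

To see that it is minimal, let $k\in\kk'$ be orthogonal to all the $F'_u[f]$.
The functions $\Phi\in\ff^\tau$ with $\scal{\Phi(\cdot)}{k}=0$ a.e.\ form a
subspace which is invariant under $E^\tau$, and closed by
Lemma~\ref{induced}(a). It contains every $F'_u$, hence the range of $W'$. By
Eq.~\eqref{three} it is the whole of $\ff^\tau$, so $k=0$ by
Lemma~\ref{induced}(b).

Lemma~\ref{rigid}(a) now gives a unitary $t:\kk\to\kk'$ with $tF_u=F'_u$. For
each $h$ and $u$, Eq.~\eqref{cov} shows that
\[
t\sigma(h)\inv F_u(g)=\delta(h)^{-1/2}F'_u(gh)=\tau(h)\inv tF_u(g)
\qquad\text{for a.e. }g.
\]
By minimality, $t$ intertwines $\sigma$ and $\tau$.

\medskip\noindent\emph{Step }4). The last two assertions.

If $S=WE(X)\half$ is unitary, then $E(Y)=S^*E^\sigma(Y)S$ is a projection.
Conversely, let $E$ be projective. The injective projection $E(X)$ is the
identity, so $S=W$ and
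\[
\nor{W^*E^\sigma(Y)Wv}^2=\nor{E(Y)v}^2=\scal{E(Y)v}{v}=\nor{E^\sigma(Y)Wv}^2 .
\]
As $W$ is an isometry, this forces $E^\sigma(Y)Wv$ to lie in the range of $W$.
By Eq.~\eqref{three}, $W$ is onto.

Finally, if $T$ is an equivalence from $E'$ to $E$, the pair $(\sigma_E,WT)$
satisfies Eqs.~\eqref{one}--\eqref{three} for $E'$. By Step~3, $\sigma_{E'}$ is
equivalent to $\sigma_E$.
\end{proof}

Two remarks are in order. First, the projective case of Theorem~\ref{main} is
Mackey's theorem, and Step~3 shows that $W$ is unique along with $\sigma$:
indeed $(W'v)(g)=t\,(Wv)(g)$ a.e.\ for each $v$.

Second, the proof gives the inducing representation in closed form. By
Eq.~\eqref{formula}, $F_u(gh)(s)=F_u(g)(sh\inv)$. Comparing this with
Eq.~\eqref{cov}, we find
\[
(\sigma_E(h)k)(s)=\delta(h)\half\,k(sh)\qquad\text{for $\nu^\sharp$-a.e. }s.
\]
This holds first for $k=F_u[f]$, and then for all $k\in\kk$ by passing to
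subsequences that converge $\nu^\sharp$-a.e. So $\sigma_E$ is right
translation, twisted by $\delta\half$, on a closed subspace of
$L^2(G,\omega\nu^\sharp;\ell^2)$.

\begin{thebibliography}{99}

\bibitem{bekka} B. Bekka, \emph{Canonical commutation relations: a quick proof
of the Stone--von Neumann theorem and an extension to general rings},
arXiv:2502.00387.

\bibitem{bla} R.~J. Blattner, \emph{Positive definite measures}, Proc. Amer.
Math. Soc. \textbf{14} (1963), 423--428.

\bibitem{cd} G. Cassinelli and E. De Vito, \emph{Square-integrability modulo a
subgroup}, Trans. Amer. Math. Soc. \textbf{355} (2003), 1443--1465;
arXiv:math-ph/0109033.

\bibitem{ch} D.~P.~L. Castrigiano and R.~W. Henrichs, \emph{Systems of
covariance and subrepresentations of induced representations}, Lett. Math.
Phys. \textbf{4} (1980), 169--175.

\bibitem{cattaneo} U. Cattaneo, \emph{On Mackey's imprimitivity theorem},
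Comment. Math. Helv. \textbf{54} (1979), 629--641.

\bibitem{costache} T.-L. Costache, \emph{Different versions of the
imprimitivity theorem}, Surv. Math. Appl. \textbf{7} (2012), 69--103.

\bibitem{davies} E.~B. Davies, \emph{On the repeated measurement of continuous
observables in quantum mechanics}, J. Funct. Anal. \textbf{6} (1970), 318--346.

\bibitem{f} G.~B. Folland, \emph{A Course in Abstract Harmonic Analysis}, CRC
Press, Boca Raton, 1995.

\bibitem{hpy} T. Hyt\"onen, J.-P. Pellonp\"a\"a and K. Ylinen,
\emph{Diagonalization and representation results for nonpositive sesquilinear
form measures}, arXiv:0706.2121.

\bibitem{mackey} G.~W. Mackey, \emph{Imprimitivity for representations of
locally compact groups. I}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949),
537--545.

\bibitem{neu} H. Neumann, \emph{Transformation properties of observables},
Helv. Phys. Acta \textbf{45} (1972), 811--819.

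\bibitem{or} B. {\O}rsted, \emph{Induced representations and a new proof of the
imprimitivity theorem}, J. Funct. Anal. \textbf{31} (1979), 355--359.

\bibitem{ps} K.~R. Parthasarathy and K. Schmidt, \emph{Positive Definite
Kernels, Continuous Tensor Products, and Central Limit Theorems of Probability
Theory}, Lecture Notes in Math. 272, Springer, Berlin, 1972.

\bibitem{rieffel} M.~A. Rieffel, \emph{Induced representations of
$C^*$-algebras}, Adv. Math. \textbf{13} (1974), 176--257.

\bibitem{scutaru} H. Scutaru, \emph{Coherent states and induced
representations}, Lett. Math. Phys. \textbf{2} (1977), 101--107.

\bibitem{var} V.~S. Varadarajan, \emph{Geometry of Quantum Theory}, 2nd ed.,
Springer, New York, 1985.

\end{thebibliography}

\end{document}
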